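\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\calclayout
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{rem}{Remark}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathsf}
\newcommand{\on}{\operatorname}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\w}[1]{\wedge^{#1}}
\newcommand{\hd}{\hat d}
\newcommand{\ep}{\varepsilon}

\title[Splitting and classification of G-algebroids]{A splitting theorem for G-algebroids and the global classification of the transitive ones}
\author{Claude}
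\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a local splitting theorem for $\ms G$-algebroids, for every admissible group data set and with no assumption on the anchor, and we classify transitive $\ms G$-algebroids globally. Both results extend to $\ms E_{7(7)}\times\R^+$ generalised geometry. In particular, every exact $\ms G$-algebroid is locally standard, and is globally determined by a flat bundle, a twisted de Rham class and at most one secondary class. In the exceptional case of rank $n\le7$, the germs of transitive algebroids over a base of dimension $d\le n-2$ correspond to elgebras of rank $n-d$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Exact algebroids and fluxes}
By a theorem of \v Severa \cite{Severa}, an exact Courant algebroid over $M$ has no local invariants, and its only global invariant is a class in $H^3(M)$, the flux of string theory. Exceptional generalised geometry \cite{Hull,PW,CSCW} provides similar brackets for eleven-dimensional and type II supergravity.

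Bugden, Hul\'ik, Valach and Waldram \cite{BHVW} placed both under common axioms, those of a \emph{$\ms G$-algebroid}, which depend on an \emph{admissible group data set}. For the exceptional data of rank $3\le n\le6$ they proved the local half of \v Severa's theorem in the M-theory case: an exact algebroid over an $n$-dimensional base is locally isomorphic to $TM\oplus\w2T^*M\oplus\w5T^*M$ with its standard bracket. Here we prove both halves for every admissible data set, and we remove the assumption of exactness.

\subsection{Earlier classification results}
The local theorem of \cite{BHVW} was extended to type IIB in \cite{BHVW2} and to type IIA in \cite{HV}, both for $n\le6$. Hul\'ik, Malek, Valach and Waldram \cite{HMVW} introduced \emph{Y-algebroids} and treated the M-theory case for $n=7$. They gave a global description of that case in \v Cech cohomology, and asked for one in terms of ordinary cohomology classes. Each of these results rests on a separate computation in components.

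Two other works are close to ours. Baraglia \cite{Baraglia} studied transitive Leibniz algebroids which are \emph{assumed} to split locally, and described their twists by inner automorphisms through a Maurer--Cartan equation. Equation \eqref{eq:bianchi} below extends his equation by a connection and a mass term. Inverso \cite[\S2.4]{Inverso}, building on \cite{CGI}, found the constraints on a tensorial deformation of the generalised Lie derivative. He also described the picture in which most components of such a deformation are absorbed by a local twist, while the $\ms{GL}(d)$-singlets are gaugings of the higher-dimensional theory. Our local results prove this picture from the algebroid axioms.

Splitting theorems are known for Lie algebroids \cite{Dufour,Fernandes} and for Courant algebroids \cite{BBLM}, and regular Courant algebroids are classified in \cite{CSX}. Lima \cite{Lima} splits off one direction from a general Loday algebroid by means of an invariant frame. We use this device too, together with the idea of linearising an Euler-like section, which is due to Bursztyn, Lima and Meinrenken \cite{BLM}.

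\subsection{Summary of results}
We work with a class of algebroids which contains all $\ms G$-algebroids and the $\ms E_7$-algebroids of \cite{HMVW}.
\begin{enumerate}
\item Near any point, a $\ms G$-algebroid or an $\ms E_7$-algebroid has a normal form which is constant along the leaf of the anchor through that point (Theorem \ref{thm:split}).
\item A transitive algebroid of a given type has a single local invariant, its \emph{mass}, which is an orbit in an explicit quadratic cone (Theorem \ref{thm:local}). Globally it is classified by a connection, a mass and differential forms, subject to Bianchi identities and taken modulo gauge transformations (Theorem \ref{thm:global}).
\item For every admissible group data set, exact $\ms G$-algebroids have no mass. They are therefore locally standard, and they are classified by twisted de Rham cohomology (Theorem \ref{thm:exact}). The local statement fails for exact Y-algebroids (Example \ref{ex:counter}).
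\item For the exceptional data with $n\le7$ we find the masses of all types (Theorem \ref{thm:exc}), and we make the global classification explicit in types M and IIB (Corollary \ref{cor:exc}). This answers the question of \cite{HMVW}.
\end{enumerate}

\subsection{Outline of the paper}
Section \ref{sec:alg} contains the definitions, and Section \ref{sec:flux} the linear algebra of fluxes. The splitting theorem is proved in Section \ref{sec:split} and applied to transitive algebroids in Section \ref{sec:trans}. Sections \ref{sec:exact} and \ref{sec:exc} treat exact $\ms G$-algebroids and the exceptional case. Three algebraic proofs are deferred to the Appendix.

\subsection{Notation}
Groups are written $\ms G,\ms P$ and their Lie algebras $\mf g,\mf p$. A representation and its associated bundle share a symbol. A dot denotes the induced action on duals and tensors, $S^\circ$ is the annihilator of $S$, and $\rho^t$ is the transpose of $\rho$. We put $\hd=\rho^t\circ d$. An index repeated up and down is summed, unless stated otherwise.

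\subsection{Outlook}
For non-transitive algebroids we obtain a normal form, but we do not determine which transverse structures occur. For data which are neither admissible nor exceptional, that normal form needs an algebraic hypothesis, called rigidity below. The transitive results need no hypothesis. We do not address the classification of Leibniz parallelisable spaces.

\section{Algebroids of a data set}\label{sec:alg}
\subsection{Definitions and examples}
\begin{defn}
A \emph{data set} consists of a Lie group $\ms G\subset\ms{GL}(E)$, an equivariant linear map $\pi\colon E^*\otimes E\to\mf g$, and an invariant subspace $W\subset\on{Hom}(E,\mf g)$ which contains all the elements $\eta\wedge a$, for $\eta\in E^*$ and $a\in\mf g$. Here
\[(\eta\wedge a)(u):=\la\eta,u\ra a-\pi(\eta\otimes au).\]
We write $Y(\eta,u,v):=\la\eta,v\ra u-\pi(\eta\otimes u)v$.
\end{defn}

\begin{defn}
An \emph{algebroid} is a principal $\ms G$-bundle over $M$, with an anchor $\rho\colon E\to TM$ and a bracket on $\Gamma(E)$, such that the operators $L_u:=[u,\cdot]$ satisfy $[L_u,L_v]=L_{[u,v]}$ and take the form
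\begin{equation}\label{eq:frame}
L_u=\rho(u)-\pi(\hd u)+c(u)
\end{equation}
in every local $\ms G$-frame, where the \emph{structure function} $c$ has values in $W$. The algebroid is \emph{transitive} if $\rho$ is onto.
\end{defn}

Apart from the condition $c\in W$, formula \eqref{eq:frame} says that $L_u$ is a derivation with symbol $\rho(u)$ which preserves the $\ms G$-structure, and that
\begin{equation}\label{eq:slot}
L_{fu}=fL_u-\pi(\hd f\otimes u).
\end{equation}
Substituting $u=gu'$ in \eqref{eq:frame} shows that a change of frame by $g$ gives
\begin{equation}\label{eq:change}
c'=g^{-1}\cdot c+\hd z^a\wedge g^{-1}\partial_ag,
\end{equation}
where $z^a$ are coordinates and $\hd z^a$ is expressed in the new frame. So the condition $c\in W$ does not depend on the frame.

\begin{example}\label{ex:G}
An admissible group data set \cite{BHVW} has a decomposition $S^2E=N\oplus\hat N$. Let $\hat Y\in\on{End}(E\otimes E)$ be the composition $E\otimes E\to N\to E\otimes E$. It is a multiple $\kappa$ of the projection onto $N$, and $Y(\eta,u,v)$ is the contraction of $\hat Y(u\otimes v)$ with $\eta$.

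Let $W$ consist of those $c$ for which $c(u)v+c(v)u=B(u\otimes v)_N$ with $B\colon N\to E$ linear. It contains $\eta\wedge a$, because $(\eta\wedge a)(u)u=Y(\eta,au,u)$. A $\ms G$-algebroid satisfies \eqref{eq:slot} by \cite[\S3]{BHVW}, and its axiom $[u,v]+[v,u]=\mc D(u\otimes v)_N$ gives $c\in W$. Conversely, an algebroid for these data is a $\ms G$-algebroid, with $\mc Dn=(\hd n)_E+B(n)$.
\end{example}

\begin{example}\label{ex:Y}
Consider the Y-algebroids \cite{HMVW} of class $(E,y)$, where $\pi=1-y$ has values in the Lie algebra of $\ms G=\on{Aut}(\pi)$. They are required to admit a compatible connection with $[u,u]=Y(\nabla u)u$. In a $\ms G$-frame this says that $c(u)u$ is a sum of terms $(\eta\wedge a)(u)u$. They are thus the algebroids for which $W$ is spanned by the $\eta\wedge a$ and by the $c$ with $c(u)u\equiv0$.
\end{example}

\subsection{Integrable subspaces}
In an algebroid we have $\rho([u,v])=[\rho(u),\rho(v)]$, or equivalently $L_u\hd f=\hd(\rho(u)f)$. If this identity is imposed instead of $[L_u,L_v]=L_{[u,v]}$, we speak of a \emph{pre-algebroid}, as in \cite{BHVW}. Put
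\[u\circ v:=[u,v]+[v,u],\qquad J(u,v):=[L_u,L_v]-L_{[u,v]},\]
\[C(f,u,v):=\pi(\hd f\otimes u\circ v)-L_{Y(\hd f,u,v)}.\]

\begin{lem}\label{lem:J}
In a pre-algebroid, $J(u,v)$ and $C(f,u,v)$ are $C^\infty(M)$-linear in $v$, and
\begin{align*}
J(fu,v)-fJ(u,v)&=C(f,u,v),\\
C(f,hu,v)-hC(f,u,v)&=\pi(\hd f\otimes Y(\hd h,u,v))+\pi(\hd h\otimes Y(\hd f,u,v)).
\end{align*}
\end{lem}
\begin{proof}
Since $L_u$ preserves $\pi$, equation \eqref{eq:slot} shows that $[L_u,L_{fv}]-f[L_u,L_v]$ and $L_{[u,fv]}-fL_{[u,v]}$ are both equal to
\[(\rho(u)f)L_v-\pi(\hd(\rho(u)f)\otimes v)-\pi(\hd f\otimes[u,v]).\]
So $J$ is linear in $v$. The two displayed formulas follow from \eqref{eq:slot} together with
\[J(u,v)+J(v,u)=-L_{u\circ v},\qquad (fu)\circ v=f\,u\circ v+Y(\hd f,u,v).\]
The first of them shows that $C$ is linear in $v$.
\end{proof}

\begin{defn}
A subspace $S\subset E^*$ is \emph{integrable} if, for all $\xi,\zeta\in S$ and $u,v\in E$,
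\begin{align}
\pi(\xi\otimes u)\cdot\zeta&=-\la\zeta,u\ra\xi,\label{eq:I1}\\
\pi(\xi\otimes Y(\xi,u,v))&=0.\label{eq:I2}
\end{align}
It is \emph{exact} if moreover $Y(S,E,E)$ spans $K:=S^\circ$.
\end{defn}

Condition \eqref{eq:I1} says that $Y(S,E,E)\subset K$, which is the coisotropy of $K$. Condition \eqref{eq:I2} says that $\xi\wedge\pi(\xi\otimes u)=0$.

In an algebroid, $\on{Im}\rho^t$ is integrable at each point. Indeed, \eqref{eq:I1} follows by applying $\rho$ to $[fu,v]$, and \eqref{eq:I2} follows from $C=0$ and Lemma \ref{lem:J}. A $\ms G$-algebroid is exact in the sense of \cite{BHVW} precisely when it is transitive and $\on{Im}\rho^t$ is exact everywhere.

\section{Fluxes}\label{sec:flux}
\subsection{The degree operator}
Fix an integrable subspace $S$ with basis $\xi^1,\dots,\xi^d$. Let $\ms P\subset\ms G$ be its stabiliser, and put $\mf n:=\{a\in\mf g\mid a\cdot S=0\}$. Define the space of \emph{fluxes} $\mc F$ as the set of $A\in\on{Hom}(E,\mf n)$ such that
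\begin{equation}\label{eq:F}
A(Y(\xi,u,v))=\pi\big(\xi\otimes(A(u)v+A(v)u)\big)\qquad\text{for all }\xi\in S,\ u,v\in E.
\end{equation}
These are the algebraic constraints of \cite{CGI,Inverso}. Equivariance gives $[a,\pi(\xi\otimes u)]=\pi(\xi\otimes au)$ for $a\in\mf n$, so \eqref{eq:F} is equivalent to
\begin{equation}\label{eq:cartan}
\pi(\xi\otimes u)\cdot A=-\xi\wedge A(u).
\end{equation}

Let $\mc C^0:=\mf n$ and $\mc C^{k+1}:=\on{Hom}(E,\mc C^k)$. We have already defined $\xi\wedge{}\colon\mc C^0\to\mc C^1$. We extend it to $B\in\mc C^k$, $k\ge1$, by
\begin{equation}\label{eq:wedge}
(\xi\wedge B)(u):=\la\xi,u\ra B-\xi\wedge(B(u)).
\end{equation}
For a space on which the operator $\Delta$ below is diagonalisable, a subscript $p$ denotes the eigenspace of eigenvalue (or \emph{degree}) $p$. A subscript $+$ denotes the sum over $p>0$.

\begin{prop}\label{prop:flux}
There are $e_j\in E$ with $\la\xi^i,e_j\ra=\delta^i_j$ such that $\Delta^i_j:=-\pi(\xi^i\otimes e_j)$ and $\Delta:=\sum_i\Delta^i_i$ have the following properties.
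\begin{enumerate}
\item[(a)] The $\Delta^i_j$ span a subalgebra $\mf l$, which the action $\Delta^i_j\cdot\xi^k=\delta^k_j\xi^i$ identifies with $\mf{gl}(S)$. As a vector space, $\mf p=\mf l\oplus\mf n$.
\item[(b)] There are trivial $\mf l$-modules $\mf h_{-1}=\mc F_0$, $\mf h_0=\mf n_0$, $\mf h_1,\dots,\mf h_d$ with
\[\mf n=\bigoplus_{p=0}^d\w pS\otimes\mf h_p,\qquad\mc F=\bigoplus_{p=0}^d\w pS\otimes\mf h_{p-1}.\]
Moreover $S\wedge\mc F_p\cong\w{p+1}S\otimes\mf h_{p-1}$. Under these identifications, $\xi\wedge{}$ acts on $\mf n$ and $\mc F$ by exterior multiplication.
\item[(c)] The ideal $\mf n_+$ is spanned by $\pi(S\otimes K)$, and $\mc F_+=S\wedge\mf n\subset W$.
\item[(d)] We have $\ms P=\ms P_0\ltimes\exp\mf n_+$, where $\ms P_0$ is the centraliser of $\Delta$ in $\ms P$. The group $\ms P_0$ has Lie algebra $\mf l\oplus\mf n_0$ and normalises $\mf l$, so it acts on each $\mf h_p$.
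\end{enumerate}
\end{prop}
The proof is in Appendix \ref{ap:flux}. We fix such $e_j$, and put $\mf h_p:=0$ for $p>d$.

\begin{defn}
The subspace $S$ is \emph{rigid} if $-1$ is not an eigenvalue of $\Delta$ on $K$.
\end{defn}

\begin{lem}\label{lem:rigid}
Let $S$ be rigid. Let $\xi^i(y)$ be a smooth family of $d$-tuples whose spans satisfy \eqref{eq:I1}, with $\xi^i(0)=\xi^i$. Then $\xi^i(y)=g(y)\cdot\xi^i$ near $y=0$, for a smooth $\ms G$-valued function with $g(0)=1$.
\end{lem}
The proof is in Appendix \ref{ap:rigid}. For admissible data, and for the exceptional data of rank $7$, every integrable subspace is rigid (Lemma \ref{lem:adm} and Theorem \ref{thm:exc}).

\subsection{The Bianchi identity}
For $A,B\in\mc F$ define $[A,B]\in\mc C^2$ by $[A,B](u):=A(u)\cdot B+B(u)\cdot A$. For $a\in\mf n$ and $\xi\in S$, equation \eqref{eq:cartan} gives
\[[\xi\wedge a,B](u)=\la\xi,u\ra\,a\cdot B+\xi\wedge B(au)+\xi\wedge[B(u),a],\]
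that is,
\begin{equation}\label{eq:linear}
[\xi\wedge a,B]=\xi\wedge(a\cdot B).
\end{equation}
A $\ms G$-frame is \emph{holonomic} if there are coordinates $x^1,\dots,x^d$ on the base such that $\hd x^i=\xi^i$ in this frame.

\begin{lem}\label{lem:bianchi}
\begin{enumerate}
\item[(a)] Suppose that, in some frame of an algebroid, $\hd x^i=\xi^i$ for some functions $x^1,\dots,x^d$. Then $c$ has values in $\mc F$.
\item[(b)] Let $U\subset\R^d$ be open, $\rho(u)=\la\xi^i,u\ra\partial_i$, and $c=A\colon U\to\mc F\cap W$. Then \eqref{eq:frame} defines an algebroid if and only if
\begin{equation}\label{eq:MC}
\xi^i\wedge\partial_iA+\tfrac12[A,A]=0.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
(a) For constant $u$ we have $c(u)\cdot\xi^i=L_u\hd x^i=\hd\la\xi^i,u\ra=0$, so $c(u)\in\mf n$. For constant $u,v$, the equation $C(x^i,u,v)=0$ is \eqref{eq:F}.

(b) By \eqref{eq:I1} and $A(E)\subset\mf n$, the anchor preserves brackets, so we have a pre-algebroid. By Lemma \ref{lem:J} and \eqref{eq:I2}, $C(f,u,v)$ is tensorial in $u$ and $v$. For constant $u,v$ it equals
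\[\partial_if\,\Big(\pi\big(\xi^i\otimes(A(u)v+A(v)u)\big)-A(Y(\xi^i,u,v))\Big)+\partial_i\partial_jf\,\pi(\xi^j\otimes Y(\xi^i,u,v)),\]
which vanishes by \eqref{eq:F} and \eqref{eq:I2}. Hence $J$ is a tensor. For constant $u,v$,
\[J(u,v)=\rho(u)A(v)-\rho(v)A(u)+\pi(\xi^i\otimes\partial_iA(u)v)+[A(u),A(v)]-A(A(u)v).\]
This is the left side of \eqref{eq:MC}, evaluated on $u$ and then on $v$.
\end{proof}

\begin{lem}\label{lem:change}
Let two holonomic frames be related by a $\ms P$-valued function $g$, and let $\partial_i$ refer to the coordinates of the second one. If $a_i$ is the $\mf n$-component of $g^{-1}\partial_ig\in\mf l\oplus\mf n$, then
\begin{equation}\label{eq:gauge}
A'=g^{-1}\cdot A+\xi^i\wedge a_i.
\end{equation}
\end{lem}
\begin{proof}
The element $g^{-1}$ acts on $S$ by the Jacobian matrix of the change of coordinates. By the symmetry of second derivatives, the $\mf l$-component of $g^{-1}\partial_ig$ is therefore $\Gamma^j_{ik}\Delta^k_j$ with $\Gamma^j_{ik}=\Gamma^j_{ki}$. Its contribution to \eqref{eq:change} is $-\Gamma^j_{ik}\,\xi^i\wedge\pi(\xi^k\otimes e_j)$, which vanishes by the polarisation of \eqref{eq:I2}.
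\end{proof}

\section{The splitting theorem}\label{sec:split}
\begin{thm}\label{thm:split}
Consider an algebroid over $M$ and a point $o\in M$. Identify $S=\on{Im}\rho_o^t$ with a subspace of $E^*$ by a $\ms G$-frame at $o$. Suppose that $\rho_o$ is onto or that $S$ is rigid. Then there are coordinates $(x^1,\dots,x^d,y^a)$ centred at $o$, and a $\ms G$-frame near $o$, in which
\begin{align*}
\rho(u)&=\la\xi^i,u\ra\frac{\partial}{\partial x^i}+\la\eta^a(y),u\ra\frac{\partial}{\partial y^a},\\
[u,v]&=\rho(u)v-\pi(\hd u)v+\mu(y)(u)v.
\end{align*}
Here $\Delta\cdot\eta^a(y)=0$, $\eta^a(0)=0$ and $\mu(y)\in\mc F_0\cap W$.

In particular, this holds at every point of every $\ms G$-algebroid, for every admissible group data set, and at every point of every $\ms E_7$-algebroid.
\end{thm}
\begin{proof}
\emph{Step 1: commuting sections.} We construct sections $u_1,\dots,u_d$ with $u_i(o)=e_i$ and $[u_i,u_j]=0$ for $i<j$. Suppose that $u_1,\dots,u_k$ are given. The operators $L_{u_1},\dots,L_{u_k}$ commute, since $[L_{u_i},L_{u_j}]=L_{[u_i,u_j]}=0$ for $i<j$. Their symbols are independent near $o$. They therefore define a flat connection along a $k$-dimensional foliation, and we take for $u_{k+1}$ a parallel section through $e_{k+1}$.

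Choose coordinates with $\rho(u_i)=\partial/\partial x^i$. The $L_{u_i}$ preserve the $\ms G$-structure, so there is a $\ms G$-frame, extending the given one at $o$, in which $L_{u_i}=\partial/\partial x^i$. Since $L_{u_i}\hd x^j=0$, the covectors $\hd x^j$ depend only on $y$ in this frame. At $o$ we have $\hd x^j=\xi^j$ and $\hd y^a=0$.

If $\rho_o$ is onto there are no coordinates $y$. Otherwise we apply Lemma \ref{lem:rigid} and change the frame by a function of $y$. In both cases we obtain
\[L_{u_i}=\partial/\partial x^i,\qquad\hd x^j=\xi^j\]
on a neighbourhood of $o$, which we take to be a product of balls.

\emph{Step 2: linearisation.} Let $\epsilon:=x^iu_i$ and $\mc E:=\rho(\epsilon)=x^i\partial/\partial x^i$. By \eqref{eq:slot},
\[L_\epsilon=\mc E+\Delta+b,\qquad b:=-\pi(\xi^i\otimes(u_i-e_i)).\]
The differences $u_i-e_i$ have values in $K$, so $b$ has values in $\mf n_+$ by Proposition \ref{prop:flux}(c).

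Suppose that $b$ has no components of degree less than $p$, where $p\ge1$. The smooth $\mf n_p$-valued function
\[\beta(x,y):=-\int_0^1t^{p-1}b_p(tx,y)\,dt\]
satisfies $(\mc E+p)\beta=-b_p$. Changing the frame by $e^\beta$ replaces $b$ by $b+(\mc E+p)\beta$ plus terms of degree greater than $p$, and it preserves $\hd x^j=\xi^j$. After at most $d$ such changes we reach a frame in which
\[L_\epsilon=\mc E+\Delta,\qquad\hd x^j=\xi^j.\]

\emph{Step 3: homogeneity.} A smooth function $\phi$ with $(\mc E+p)\phi=0$ has $t^p\phi(tx,y)$ independent of $t$. So $\phi=0$ if $p>0$, and $\phi$ is independent of $x$ if $p=0$.

By Lemma \ref{lem:bianchi}(a), $c$ has values in $\mc F$. The operator $L_\epsilon$ is a derivation of the bracket and preserves constant sections. Applying it to $[u,v]=c(u)v$, for constant $u,v$, gives $\mc Ec+\Delta\cdot c=0$. All degrees in $\mc F$ are non-negative. Hence $c=\mu(y)$ has degree zero and is independent of $x$.

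Finally, let $\eta^a:=\hd y^a$. Then $L_\epsilon\eta^a=\hd(\mc Ey^a)=0$. By \eqref{eq:I1} we have $\Delta\cdot\eta^a=\la\eta^a,e_i\ra\xi^i\in S$, so $\eta^a$ has components of degrees $0$ and $1$ only. The same argument shows that $\eta^a$ has degree zero and is independent of $x$.
\end{proof}

\section{Classification of transitive algebroids}\label{sec:trans}
By Theorem \ref{thm:split}, a transitive algebroid has holonomic frames near each point. Over a connected base, the $\ms G$-orbit of $\on{Im}\rho^t$ is therefore constant. We say that the algebroid has \emph{type $S$} if this is the orbit of $S$.

\subsection{Local classification}
\begin{defn}
A \emph{mass} is an element $\mu\in\mc F_0\cap W$ with $[\mu,\mu]=0$. Its \emph{model} is the algebroid over $\R^d$ with $\rho(u)=\la\xi^i,u\ra\partial_i$ and $c=\mu$. The model of $\mu=0$ is called \emph{standard}.
\end{defn}

\begin{thm}\label{thm:local}
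Every transitive algebroid of type $S$ is locally isomorphic to the model of a mass. Two models are locally isomorphic if and only if their masses lie in the same $\ms P_0$-orbit.
\end{thm}
\begin{proof}
The first claim follows from Theorem \ref{thm:split} and Lemma \ref{lem:bianchi}(b). By \eqref{eq:gauge}, the class of $A$ in $\mc F/\mc F_+\cong\mc F_0$ transforms by $g^{-1}$ under a change of holonomic frame, and $\exp\mf n_+$ acts trivially on this quotient. So the $\ms P_0$-orbit is an invariant. Conversely, an element of $\ms P_0$ gives an isomorphism of models covering a linear map of $\R^d$.
\end{proof}

\subsection{Global classification}
Let $\dim M=d$. A \emph{$\ms P_0$-structure} on $M$ is a principal $\ms P_0$-bundle $Q$ with an isomorphism $Q\times_{\ms P_0}S\cong T^*M$. An \emph{internal connection} is an equivariant form $\omega\in\Omega^1(Q)\otimes\mf n_0$ which restricts on the fibres to the projection $\mf l\oplus\mf n_0\to\mf n_0$. It has a curvature $R_\omega\in\Omega^2(M,\mf h_0)$. Since $\mf l$ acts trivially on $\mf h_p$, it also defines a covariant differential $d_\omega$ on $\Omega^\bullet(M,\mf h_p)$.

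The module $\w{p+r}S$ occurs once in $\w pS\otimes\w rS$, and $\mf l$ annihilates $\mc F_0$. Hence, for $p,r\ge0$ and $\mu\in\mc F_0$, there are unique maps $[\cdot,\cdot]\colon\mf h_p\times\mf h_r\to\mf h_{p+r}$ and $\partial_\mu\colon\mf h_p\to\mf h_{p-1}$ such that
\[[\alpha\otimes s,\beta\otimes t]=\alpha\wedge\beta\otimes[s,t],\qquad(\alpha\otimes s)\cdot\mu=\alpha\otimes\partial_\mu s.\]
For forms with values in the $\mf h_p$, we write $[F\wedge F']$ for the wedge product combined with this bracket.

\begin{defn}
A \emph{flux configuration} on $M$ consists of a $\ms P_0$-structure $Q$, an internal connection $\omega$, a section $\mu$ of $\mc F_0\cap W$, and forms $F_{p+1}\in\Omega^{p+1}(M,\mf h_p)$ for $1\le p<d$, such that
\begin{equation}\label{eq:bianchi}
\begin{gathered}
{}[\mu,\mu]=0,\qquad d_\omega\mu=0,\qquad R_\omega+\partial_\mu F_2=0,\\
d_\omega F_{k+1}+\partial_\mu F_{k+2}+\frac12\sum_{\substack{p+r=k\\p,r\ge1}}(-1)^p[F_{p+1}\wedge F_{r+1}]=0\qquad(k\ge1).
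\end{gathered}
\end{equation}
\end{defn}

The image of $\ms P_0$ in $\ms{GL}(S)$ is open, so $Q$ has local holonomic sections, that is, sections which send $\xi^i$ to the differentials of coordinates. In such a section a configuration gives the $\mc F$-valued function
\[A=\mu+F_1+F_2+\dots+F_d,\]
where $F_1$ is the pullback of $\omega$. A \emph{gauge transformation} is a section $g$ of the bundle of groups $Q\times_{\ms P_0}\exp\mf n_+$. It acts by $A\mapsto g^{-1}\cdot A+\xi^i\wedge g^{-1}\partial_ig$.

\begin{thm}\label{thm:global}
For any data set, transitive algebroids of type $S$ over $M$, up to isomorphisms covering the identity, correspond bijectively to flux configurations on $M$, up to isomorphisms of $Q$ and gauge transformations.
\end{thm}
\begin{proof}
Given an algebroid, the frames in which $\on{Im}\rho^t=S$ form a principal $\ms P$-bundle. As $\ms P/\ms P_0\cong\mf n_+$ is contractible, this bundle has a reduction $Q$ to $\ms P_0$, and $\rho^t$ makes $Q$ a $\ms P_0$-structure. In a holonomic section of $Q$, the structure function $A$ has values in $\mc F\cap W$, by Lemma \ref{lem:bianchi}(a). Since $\mc F_+\subset W$, the condition $A\in W$ concerns only $\mu$.

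For $\ms P_0$-valued $g$, the $a_i$ in \eqref{eq:gauge} lie in $\mf n_0$. So \eqref{eq:gauge} says exactly that $F_1$ is the local form of an internal connection and that the other components of $A$ are tensors.

By \eqref{eq:linear} and Proposition \ref{prop:flux}(b), for $p,r\ge0$ we have
\[[F_{p+1},\mu]=\partial_\mu F_{p+1},\qquad[F_{p+1},F_{r+1}]=(-1)^p[F_{p+1}\wedge F_{r+1}],\]
and $\xi^i\wedge\partial_i$ is the exterior derivative. Hence the homogeneous components of \eqref{eq:MC} are the equations \eqref{eq:bianchi}.

Conversely, a configuration defines an anchor on $Q\times_{\ms P_0}E$, and an algebroid structure in each holonomic section, by Lemma \ref{lem:bianchi}(b). These structures agree on overlaps by Lemma \ref{lem:change}.

An isomorphism of algebroids preserves the $\ms P$-bundles. Any two reductions to $\ms P_0$ differ by a section of $Q\times_{\ms P_0}\exp\mf n_+$, and by Lemma \ref{lem:change} such a change of reduction acts as a gauge transformation.
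\end{proof}

\begin{cor}\label{cor:coh}
Suppose that $\mc F_0=0$, and that for some $q\ge1$ we have $\mf h_p=0$ whenever $0<p<d$ and $p\notin\{q,2q\}$. Then transitive algebroids of type $S$ over $M$ are classified by the following data, up to isomorphisms of the pair $(Q,\omega)$:
\begin{enumerate}
\item a $\ms P_0$-structure $Q$ with a flat internal connection $\omega$;
\item a class in $H^{q+1}(M,\mf h_q)$, represented by $F$, such that $[F\wedge F]$ vanishes in $H^{2q+2}(M,\mf h_{2q})$;
\item a point of an affine space over $H^{2q+1}(M,\mf h_{2q})/[H^q(M,\mf h_q)\wedge F]$.
\end{enumerate}
\end{cor}
\begin{proof}
With $F=F_{q+1}$ and $F'=F_{2q+1}$, the equations \eqref{eq:bianchi} become
\[R_\omega=0,\qquad d_\omega F=0,\qquad d_\omega F'+\tfrac12(-1)^q[F\wedge F]=0.\]
The subalgebra $\mf n_d$ acts trivially. The gauge transformation $\exp(a+a')$, with $a\in\Omega^q(M,\mf h_q)$ and $a'\in\Omega^{2q}(M,\mf h_{2q})$, fixes $\omega$ and acts by
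\[F\mapsto F+d_\omega a,\qquad F'\mapsto F'+d_\omega a'-(-1)^q[a\wedge(F+\tfrac12d_\omega a)].\]
A closed $F$ extends to a solution exactly when $[F\wedge F]$ is exact, and then $F'$ is determined up to a closed form. The transformations which fix $F$ are those with $d_\omega a=0$, and they give the quotient in (3).
\end{proof}

\begin{rem}
In Poisson--Lie duality with spectators \cite{BHVW}, two exact algebroids are pulled back from a common one. The common algebroid is necessarily transitive, so it is among those classified by Theorem \ref{thm:global}.
\end{rem}

\section{Exact \texorpdfstring{$\ms G$}{G}-algebroids}\label{sec:exact}
Throughout this section the data set is admissible, so $\hat Y$ is symmetric in its inputs and in its outputs, and $\hat Y^2=\kappa\hat Y$.

Here \eqref{eq:I1} implies \eqref{eq:I2}. Indeed, \eqref{eq:I1} and equivariance give
\[[\pi(\xi\otimes u),\pi(\xi\otimes v)]=\la\xi,v\ra\pi(\xi\otimes u)-\la\xi,u\ra\pi(\xi\otimes v)-\pi(\xi\otimes Y(\xi,u,v)),\]
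and the last term is the only one symmetric in $u,v$. So the integrable subspaces are the annihilators of the coisotropic ones.

\begin{lem}\label{lem:adm}
Every integrable $S$ is rigid. More precisely, $E=E_{-1}\oplus K$, where $E_{-1}$ is spanned by the $e_j$, and $K=\bigoplus_{p=0}^dE_p$, where $E_p$ is a sum of copies of $\w pS$. The subspace $S$ is exact if and only if $E_0=0$.
\end{lem}
\begin{proof}
For $k\in K$ we have $\Delta^i_jk=Y(\xi^i,e_j,k)$. Fix $i$, with no summation. The symmetry of $Y$ gives $\Delta^i_ik=k-\pi(\xi^i\otimes k)e_i$. The vector $k'=\Delta^i_ik$ lies in $K$ and satisfies $\pi(\xi^i\otimes k')=0$ by \eqref{eq:I2}, so $\Delta^i_ik'=k'$.

Thus each $\Delta^i_i$ is a projection on $K$. A $\mf{gl}(d)$-module with this property is a sum of exterior powers, since its highest weights have entries $0$ and $1$. As $\Delta=-1$ on $E/K$, the decomposition follows. The $e_j$ lie in $E_{-1}$ by their construction in Appendix \ref{ap:flux}.

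For $k\in E_p$ with $p\ge0$ we have $Y(\xi^i,e_i,k)=pk$, so $E_+$ lies in the span of $Y(S,E,E)$. The part of this span of degree zero is spanned by the vectors $Y(\xi^i,e_j,k)=\Delta^i_jk$ with $k\in E_0$, and these vanish.
\end{proof}

\begin{thm}\label{thm:exact}
Take any admissible group data set and an exact subspace $S$ of dimension $d$. Then $\mc F_0=0$, and there is $q\ge2$ such that $\mf h_p=0$ for $0<p<d$, unless $p=q$ or $p=2q=d-1$. Consequently:
\begin{enumerate}
\item[(a)] every exact $\ms G$-algebroid is locally isomorphic to a standard model;
\item[(b)] exact $\ms G$-algebroids of type $S$ are classified by Corollary \ref{cor:coh}. The condition on $[F\wedge F]$ is void, and the datum \textup{(3)} is present only if $d=2q+1$.
\end{enumerate}
\end{thm}
\begin{proof}
If $K=0$ then $\mf n=0$ and there is nothing to prove. Otherwise let $q-1$ be the least degree occurring in $K$. By Lemma \ref{lem:adm}, $q\ge2$.

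\emph{Step 1: all degrees in $E$ are congruent to $-1$ modulo $q$.} Call a degree $p$ occurring in $K$ \emph{primitive} if $p-1$ is not a sum of two degrees occurring in $K$. For such $p$, the part of $E\otimes E$ of degree $p-1$ is $(E_{-1}\otimes E_p)\oplus(E_p\otimes E_{-1})$. For $v\in E_p$ the tensor $\hat Y(e_j\otimes v)$ is symmetric, and its contraction with $\xi^i$ is $\Delta^i_jv$. Therefore
\[\hat Y(e_j\otimes v)=e_i\otimes\Delta^i_jv+\Delta^i_jv\otimes e_i.\]
Apply $\hat Y$ again and contract with $\xi^k$. This gives $2\Delta^k_i\Delta^i_jv=\kappa\Delta^k_jv$. On $\w pS$ we have $\Delta^k_i\Delta^i_j=(d-p+1)\Delta^k_j$, so
\[\kappa=2(d-p+1).\]
Hence there is only one primitive degree, namely $q-1$. Every other degree in $K$ has the form $p'+p''+1$, with $p',p''$ smaller degrees in $K$, and the claim follows by induction.

All degrees in $\mf g\subset\on{End}(E)$ are now divisible by $q$. So all degrees in $\on{Hom}(E,\mf g)$ are congruent to $1$ modulo $q$, and $\mc F_0=0$.

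\emph{Step 2: if $E_p\ne0$ and $p\ge3$, then $d\le p+2$.} Suppose that $d\ge p+3$, and let $R=\{7,\dots,p+3\}$, which is empty if $p=3$. In one copy of $\w pS$ in $E_p$, let $u,u',u''$ be the monomials with index sets
\[R\cup\{1,2,3\},\qquad R\cup\{4,2,3\},\qquad R\cup\{4,5,6\}.\]
Let $\eta\in E^*$ be a weight vector with $\la\eta,u'\ra=1$.

Elements of $\mf g_0$ preserve $K$, so $\mf g_0=\mf l\oplus\mf n_0$, whose only non-zero weights are the roots of $\mf l$. It follows that $\pi(\eta\otimes u'')=0$, and that $\pi(\eta\otimes u)$ is a multiple of $\Delta^1_4$. This multiple is non-zero, because the symmetries of $\hat Y$ give
\[\la\xi^4,\pi(\eta\otimes u)e_1\ra=\la\eta,\pi(\xi^4\otimes e_1)u\ra=\pm1.\]
Since $\Delta^1_4u''\ne0$, we get $Y(\eta,u,u'')\ne0$ and $Y(\eta,u'',u)=0$. This contradicts the symmetry of $Y$.

\emph{Step 3: conclusion.} For $a\in\mf n_p$ we have $pa=[\Delta,a]=\pi(\xi^i\otimes ae_i)$. So $\mf h_p\ne0$ with $p>0$ implies $E_{p-1}\ne0$. If $K$ has a degree above $q-1$, the least one is not primitive, and so equals $2q-1\ge3$. In that case $d\le2q+1$ by Step 2. This proves the claim about the $\mf h_p$. Parts (a) and (b) follow from Theorem \ref{thm:local} and Corollary \ref{cor:coh}.
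\end{proof}

For $\ms O(d,d)$ we have $q=2$, $\mf h_2=\R$ and no other $\mf h_p$, and we recover \v Severa's theorem. The next example shows that Theorem \ref{thm:exact}(a) fails if $\hat Y$ is allowed two distinct non-zero eigenvalues.

\begin{example}\label{ex:counter}
Let $\dim M=2$, $E'=TM\oplus T^*M$ and $E=E'\oplus\w2T^*M$. Let $\hat Y$ be the Courant tensor on $E'\otimes E'$. For $u\in E'$ and $\sigma\in\w2T^*M$ put
\[\hat Y(u\otimes\sigma)=\hat Y(\sigma\otimes u)=u\otimes\sigma+\sigma\otimes u,\qquad\hat Y(\sigma\otimes\sigma)=0.\]
The non-zero eigenvalues of $\hat Y$ are $4$ and $2$, and $\pi$ has values in $\mf{so}(2,2)\oplus\R\oplus\R$. For a constant $m$, define
\[[X+\alpha+\sigma,X'+\alpha'+\sigma']=[X,X']+\big(\mc L_X\alpha'-i_{X'}(d\alpha+m\sigma)\big)+\mc L_X\sigma'.\]
Thus $L_{X+\alpha+\sigma}=\mc L_X-B$, where the 2-form $B=d\alpha+m\sigma$ acts by contraction. The 2-form of the bracket is $\mc L_XB'-\mc L_{X'}B$, because $dB=0$. This proves the Leibniz identity.

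The structure function $\mu(\sigma)=-m\sigma$ has degree zero. It has the form $\eta\wedge a$, with $\eta$ vanishing on $E'$ and $a\in\mf{so}(2,2)$. We therefore have an exact Y-algebroid. By Theorem \ref{thm:local}, it is not locally standard when $m\ne0$.
\end{example}

\section{The exceptional case}\label{sec:exc}
\subsection{Types}
Let $\mf g=\mf e_{n(n)}\oplus\R$. For $n\le6$ we use the admissible data of \cite{BHVW}, extended to $n=2$ as in \cite{BHVW2}. The algebroids are then called \emph{elgebroids}, and those over a point \emph{elgebras}. For $n=7$ we use Example \ref{ex:Y} with $E=\mathbf{56}$. For $n\ge3$, with $\lambda$ the highest weight of $E$ and roots of squared length $2$, we have \cite{CP,HMVW}
\begin{equation}\label{eq:pi}
\pi(\eta\otimes u)=\la\eta,t_\alpha u\ra t^\alpha+(1-(\lambda,\lambda))\la\eta,u\ra1,
\end{equation}
where $t_\alpha,t^\alpha$ are dual bases of $\mf e_{n(n)}$.

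We recall two standard decompositions \cite{Hull,CSCW}, writing $\w p$ for $\w pT^*$. In each, $T^*\subset E^*$ is integrable \cite{BCKT}, its subalgebra $\mf l$ acts as the natural $\mf{gl}(T)$, and $\mf n$ is as shown.

In \emph{type M} we have $\dim T=n$, $\dim V=1$, and
\begin{align*}
E&=T\oplus(V\otimes\w2)\oplus(V^2\otimes\w5)\oplus(V^3\otimes\w1\otimes\w7),\\
\mf n&=\mf{gl}(V)\oplus(V\otimes\w3)\oplus(V^2\otimes\w6).
\end{align*}
In \emph{type IIB} we have $\dim T=n-1$, $\dim V=2$, $D=\det V$, and
\begin{align*}
E&=T\oplus(V\otimes\w1)\oplus(D\otimes\w3)\oplus(V\otimes D\otimes\w5)\oplus(D^2\otimes\w1\otimes\w6),\\
\mf n&=\mf{gl}(V)\oplus(V\otimes\w2)\oplus(D\otimes\w4)\oplus(V\otimes D\otimes\w6).
\end{align*}

Every integrable subspace is conjugate either to the $T^*$ of type IIB or to a coordinate subspace of the $T^*$ of type M. See \cite[App.~A.3]{BHVW} and \cite[\S2.3]{HV} for $n\le6$, and \cite{CP} for all $n$. A hyperplane in the $T^*$ of type M is said to have \emph{type IIA}.

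\subsection{Masses}
\begin{thm}\label{thm:exc}
Let $3\le n\le7$, and let $S$ be integrable of dimension $d\ge1$. Then $S$ is rigid, and its masses are as follows.
\begin{enumerate}
\item[(a)] In types M and IIB, $\mc F_0=0$.
\item[(b)] If $d\le n-2$, then $E_0$ carries the exceptional data of rank $n-d$. Restriction to $E_0$ is a bijection from masses to elgebra structures of rank $n-d$.
\item[(c)] In type IIA, the masses form the union of two lines in a plane.
\end{enumerate}
\end{thm}
The proof is in Appendix \ref{ap:exc}. With Theorem \ref{thm:local}, this classifies the germs of all transitive algebroids of rank $n\le7$, as the $\ms P_0$-orbits in the sets just described. For $n\le6$ the two lines in (c) are the two scalar deformations found in \cite{HV}, one of which is the Romans mass.

\begin{cor}
Let $3\le n\le7$, and let the anchor of an algebroid have rank $d$ at $o$.
\begin{enumerate}
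\item[(a)] If $\on{Im}\rho^t_o$ has type M or IIB, the algebroid is locally a constant family of standard models.
\item[(b)] If $1\le d\le n-2$, the algebroid is locally determined by an elgebroid of rank $n-d$ on a transversal to the leaf, whose anchor vanishes at $o$.
\end{enumerate}
\end{cor}
\begin{proof}
We apply Theorem \ref{thm:split}. In case (a) we have $E_0=0$ and $\mc F_0=0$, so $\eta^a=0$ and $\mu=0$. In case (b), the $E_0$-valued functions of $y$ are closed under the bracket. They form an elgebroid with anchor $\la\eta^a,\cdot\ra\partial/\partial y^a$ and structure function $\mu(y)|_{E_0}$. Restriction to $E_0$ is injective on $\mc F_0$ by Appendix \ref{ap:exc}, so this elgebroid determines $\eta^a$ and $\mu$.
\end{proof}

\begin{rem}
The range $n\le7$ cannot be enlarged with these axioms, as expected from \cite{BCKT,CP}. For $n=8$, equations \eqref{eq:I1} and \eqref{eq:pi} force a non-zero $\xi\in S$ to be an extremal weight vector, up to conjugation \cite{Lichtenstein}. The operator $\Delta$ of the line $\R\xi$ then has eigenvalue $2$ on a root vector which annihilates $\xi$. This contradicts Proposition \ref{prop:flux}(b) with $d=1$, so the anchor must vanish.
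\end{rem}

\subsection{Global classification in types M and IIB}
Corollary \ref{cor:coh} applies for all $3\le n\le7$, with $q=3$ in type M and $q=2$ in type IIB. We spell it out for $\ms G=\on{Aut}(\pi)$, which is the convention of \cite{HMVW}. For an open subgroup of $\on{Aut}(\pi)$ one adds a reduction of the structure group.

\begin{cor}\label{cor:exc}
Let $3\le n\le7$ and $\ms G=\on{Aut}(\pi)$. Algebroids over $M$ are classified by the following data, up to isomorphisms of the flat bundle $V$.
\begin{itemize}
\item \emph{Type M:} a flat real line bundle $V$, a class $F_4\in H^4(M,V)$, and a point of an affine space over
\[H^7(M,V^2)\big/\,F_4\cup H^3(M,V).\]
\item \emph{Type IIB:} a flat real bundle $V$ of rank two, a class $F_3\in H^3(M,V)$ with $F_3\cup F_3=0$ in $H^6(M,\det V)$, and a point of an affine space over
\[H^5(M,\det V)\big/\,F_3\cup H^2(M,V).\]
\end{itemize}
\end{cor}
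\begin{proof}
It suffices to show that $\ms P_0=\ms{GL}(T)\times\ms{GL}(V)$, since a flat pair $(Q,\omega)$ is then the same as a flat bundle $V$. This product acts algebraically on $E$ and its Lie algebra preserves $\pi$. By Zariski density the whole group preserves $\pi$, so it lies in $\ms P_0$.

Conversely, after multiplication by an element of this product, any $g\in\ms P_0$ acts trivially on $S$ and on $\mf h_q=V$. It then fixes $T$ and commutes with $\mf n_q$. Since $E$ is generated from $T$ by $\mf n_q$, we get $g=1$.
\end{proof}

\begin{example}
Let $n=7$. The sphere $S^7$ carries exactly three algebroids of type M, namely the orbits of $t\in\R^\times$ acting by $t^2$ on $H^7(S^7)$.

On $S^3\times S^3$ in type IIB, the class $F_3$ is a $2\times2$ matrix, and $F_3\cup F_3=0$ says that its determinant vanishes. So there is the untwisted algebroid, and a family parametrised by $\R P^1$.
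\end{example}

\appendix
\section{Algebraic proofs}
\subsection{Proof of Proposition \ref{prop:flux}}\label{ap:flux}
Start with any $e_j$ dual to the $\xi^i$. Write $\ep^i$ for $\xi^i\wedge{}$ and $\iota_j$ for evaluation at $e_j$.

\emph{Step 1: the operators $\ep^i$.} For $\xi\in S$, the definitions give
\[(\xi\wedge\xi\wedge B)(u)=\begin{cases}\xi\wedge\pi(\xi\otimes Bu),&B\in\mc C^0,\\ \xi\wedge\xi\wedge(B(u)),&B\in\mc C^k,\ k\ge1.\end{cases}\]
By \eqref{eq:I2} and induction on $k$, the $\ep^i$ anticommute. By \eqref{eq:wedge}, we have $\iota_j\ep^i+\ep^i\iota_j=\delta^i_j$ on $\mc C^k$ for $k\ge1$.

For $a\in\mf n$ we have $\Delta^i_j\cdot a=\pi(\xi^i\otimes ae_j)$. For $A\in\mc F$ we have $\Delta^i_j\cdot A=\xi^i\wedge A(e_j)$ by \eqref{eq:cartan}. Hence
\begin{equation}\label{eq:clifford}
\iota_j\ep^i=\delta^i_j-\Delta^i_j\qquad\text{on $\mf n$ and on $\mc F$}.
\end{equation}

Also $S\wedge\mf n\subset\mc F$. Indeed, for $\xi,\zeta\in S$ and $a\in\mf n$, equation \eqref{eq:I1} and the polarisation of \eqref{eq:I2} give
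\begin{align*}
\pi(\zeta\otimes u)\cdot(\xi\wedge a)&=-\la\xi,u\ra\,\zeta\wedge a-\xi\wedge\pi(\zeta\otimes au)\\
&=-\la\xi,u\ra\,\zeta\wedge a+\zeta\wedge\pi(\xi\otimes au)=-\zeta\wedge\big((\xi\wedge a)(u)\big).
\end{align*}

\emph{Step 2: the spectrum of $\Delta$.} The operator $\Theta:=\iota_i\ep^i$ is defined on every $\mc C^k$, and the relations of Step 1 give $\Theta\ep^j=\ep^j(\Theta-1)$. By induction on $r$,
\[\iota_{i_1}\cdots\iota_{i_r}\ep^{i_r}\cdots\ep^{i_1}=\Theta(\Theta-1)\cdots(\Theta-r+1).\]
The left side vanishes for $r=d+1$. On $\mf n$ and $\mc F$ we have $\Theta=d-\Delta$. So $\Delta$ is diagonalisable on both spaces, with eigenvalues in $\{0,\dots,d\}$.

Let $\xi\in S$ be non-zero and $k\in K$. The element $a=\pi(\xi\otimes k)$ lies in $\mf n$ by \eqref{eq:I1}, and $\xi\wedge a=0$. So the left side with $r=d$ annihilates $a$. The right side acts on $\mf n$ as $d!$ times the projection onto $\mf n_0$. Thus $\pi(S\otimes K)\subset\mf n_+$.

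Conversely, $pa=\pi(\xi^i\otimes ae_i)$ for $a\in\mf n_p$, and $pA=\xi^i\wedge A(e_i)$ for $A\in\mc F_p$. This proves (c).

\emph{Step 3: the choice of $e_j$.} Write $E=E'\oplus E''$, where $E'$ is the generalised eigenspace of $\Delta$ for the eigenvalue $-1$ and $E''$ is its invariant complement. As $\Delta=-1$ on $E/K$, we have $E''\subset K$.

The map $u\mapsto\pi(\xi\otimes u)$ intertwines $\Delta+1$ with $\on{ad}\Delta$. So $\pi(S\otimes E')$ lies in the generalised kernel of $\on{ad}\Delta$, which meets $\mf n_+$ trivially. This has two consequences. First, $\pi(S\otimes(K\cap E'))=0$. Second, writing $e_j=e_j'+e_j''$, the element $\pi(\xi^i\otimes e_i'')=-\Delta-\pi(\xi^i\otimes e_i')$ lies in both spaces and vanishes.

We may therefore replace $e_j$ by $e'_j$ without changing $\Delta$. Now $\Delta^i_je_l+\delta^i_le_j$ lies in $K\cap E'$, and equivariance gives
\[[\Delta^i_j,\Delta^k_l]=\delta^k_j\Delta^i_l-\delta^i_l\Delta^k_j.\]
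Together with \eqref{eq:I1}, this proves (a). It also shows that $\mf l$ is the span of $\pi(S\otimes E')$.

\emph{Step 4: the module structure.} For fixed $i$, the relations of Step 1 show that $\iota_i\ep^i$ is a projection. By \eqref{eq:clifford}, each $\Delta^i_i$ is a projection on $\mf n$ and on $\mc F$. Hence $\mf n_p$ and $\mc F_p$ are sums of copies of $\w pS$. Put $\mf h_p:=\on{Hom}_{\mf l}(\w pS,\mf n)$.

Let $Z$ be $\mf n_p$ or $\mc F_p$, and consider the equivariant map $S\otimes Z\to S\wedge Z$. For $p\ge1$, the complement of $\w{p+1}S$ in $S\otimes\w pS$ is generated by $\xi^1\otimes(\xi^1\wedge\dots\wedge\xi^p)$. If $B\in Z$ is a multiple of the monomial $\xi^1\wedge\dots\wedge\xi^p$, then $B=\Delta^1_1\cdot B$. So $B$ is either $\pi(\xi^1\otimes Be_1)$ or $\xi^1\wedge B(e_1)$, and in both cases $\ep^1B=0$. The map therefore factors through the exterior product.

For $p<d$, the same $B$ satisfies $\iota_{p+1}\ep^{p+1}B=B$ by \eqref{eq:clifford}. So the factored map is injective. Since $\mc F_{p+1}=S\wedge\mf n_p$, this proves (b).

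\emph{Step 5: the group.} For $g\in\ms P$ we have $g\Delta g^{-1}=-\pi(\xi^i\otimes\tilde e_i)$, with $\tilde e_i-e_i\in K$. So $\ms P$ preserves the affine space $\Delta+\mf n_+$. The algebra $\mf n_+$ is positively graded by $\on{ad}\Delta$, so $\exp\mf n_+$ acts simply transitively on this space, as one sees degree by degree. Hence $\ms P=\ms P_0\ltimes\exp\mf n_+$. Finally $\ms P_0$ preserves $E'$, and so normalises $\mf l$. This proves (d).\qed

\subsection{Proof of Lemma \ref{lem:rigid}}\label{ap:rigid}
Regard \eqref{eq:I1} as a system of equations on $(E^*)^d$. Let $(\dot\xi^j)$ solve its linearisation at $(\xi^j)$:
\[\pi(\dot\xi^i\otimes u)\cdot\xi^j+\pi(\xi^i\otimes u)\cdot\dot\xi^j=-\la\dot\xi^j,u\ra\xi^i-\la\xi^j,u\ra\dot\xi^i.\]
Put $u=e_i$ and sum over $i$. With $b:=\pi(\dot\xi^i\otimes e_i)\in\mf g$, we get
\[(\Delta-1)\cdot\dot\xi^j\equiv b\cdot\xi^j\pmod S.\]

By rigidity, $\Delta-1$ is invertible on $(E^*/S)^d$. It preserves the subspace of tuples $(a\cdot\xi^j)$ with $a\in\mf g$, because $(\Delta-1)\cdot(a\cdot\xi^j)=[\Delta,a]\cdot\xi^j$. So $(\dot\xi^j)$ lies in this subspace modulo $S^d$. Since $S^d=\mf l\cdot(\xi^j)$, we conclude that $(\dot\xi^j)\in\mf g\cdot(\xi^j)$.

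Choose a maximal set of the equations whose differentials at $(\xi^j)$ are independent. Near that point they define a submanifold $X$ which contains all solutions, and whose tangent space there is $\mf g\cdot(\xi^j)$. The orbit map from $\ms G$ to $X$ is then a submersion at the identity. A local section of it provides $g(y)$.\qed

\subsection{Proof of Theorem \ref{thm:exc}}\label{ap:exc}
Take $S$ to be a coordinate subspace in one of the two decompositions, with $e_j$ the corresponding coordinate vectors. By inspection, $\Delta$ has non-negative eigenvalues on $K$, so $S$ is rigid.

In type M the degrees in $E$ lie in $\{-1,2,5,8\}$ and those in $\mf n$ lie in $\{0,3,6\}$. In type IIB they are odd and even, respectively. No non-zero map $E\to\mf n$ has degree zero, which proves (a).

For (b) and (c) we lower the rank one step at a time. Use the decomposition of type M, with $\xi=\xi^1$ and $e=e_1$. In Steps 1--3, degrees, $\mf n$ and $\mc F$ refer to the line $\R\xi$. Splitting $T=\R e\oplus\on{Ker}\xi$ gives the usual branching
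\[E=\R e\oplus\bar E\oplus E_1\oplus E_2,\qquad\mf g=\mf g_{-1}\oplus(\R\Delta\oplus\mf n_0)\oplus\mf n_1,\]
where $\bar E=E_0$, and $E_2=0$ unless $n=7$. It has the following properties.
\begin{itemize}
\item The pair $(\mf n_0,\bar E)$ with the restriction of $\pi$ is the data set of rank $n-1$. We mark its objects with a bar.
\item The map $u\mapsto\pi(\xi\otimes u)$ is an isomorphism $\bar E\to\mf n_1$, and $\pi(\xi\otimes u)e=u$.
\item We have $E_1\cong\bar N$, and $Y(\xi,\cdot,\cdot)$ restricts on $\bar E$ to the symmetric surjection $\bar E\otimes\bar E\to\bar N$.
\end{itemize}

\emph{Step 1: restriction to $\bar E$ is an isomorphism $\mc F_0\to\bar W$.} A map $\mu\colon E\to\mf n$ of degree zero vanishes on $e$ and on $E_2$. By degrees, \eqref{eq:F} needs checking in three cases only.
\begin{itemize}
\item For the pairs $(e,v)$ and $(v,e)$ with $v\in\bar E$, both sides vanish.
\item For the pairs $(e,w)$ and $(w,e)$ with $w\in E_1$, the left side is $\mu(w)$. The right side is $\pi(\xi\otimes\mu(w)e)=[\Delta,\mu(w)]=\mu(w)$.
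\item For $u,v\in\bar E$, the equation defines $\mu$ on $E_1$ in terms of $\bar\mu:=\mu|_{\bar E}$. It is solvable exactly when $\bar\mu(u)v+\bar\mu(v)u$ factors through $\bar N$, that is, when $\bar\mu\in\bar W$.
\end{itemize}

\emph{Step 2: $\mc F_0\subset W$.} Call a vector \emph{extremal} if it is conjugate to a multiple of $e$. We claim that $W$ equals
\[W':=\{c\mid c(u)u=0\text{ for all extremal }u\}.\]
For $n\le6$ this holds because the squares of extremal vectors span $\hat N$.

Let $n=7$. The branching gives $\pi(\eta\otimes v)e=\la\eta,e\ra v$ for $v\in\R e\oplus\bar E=\mf ge$. So $(\eta\wedge a)(e)e=0$, and $W\subset W'$. We have
\[\on{Hom}(E,\mf g)=\mathbf{6480}\oplus\mathbf{912}\oplus\mathbf{56}\oplus\mathbf{56},\]
and the $\eta\wedge a$ span the torsion representation $\mathbf{912}\oplus\mathbf{56}$ \cite{CSCW}. No non-zero decomposable tensor $\eta\otimes a$ lies in $W'$, since the extremal vectors form a Zariski-irreducible set which spans $E$. Hence $W'$ contains neither the highest weight vector of $\mathbf{6480}$ nor the copy $E^*\otimes1$ of $\mathbf{56}$. It follows that $W'=W$.

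Now let $\mu\in\mc F_0$ and $u=ge$ with $g\in\exp\mf n_1$. Then $g^{-1}\cdot\mu-\mu\in\mc F_+\subset W'$ and $\mu(e)=0$, so $\mu(u)u=0$. The multiples of such $u$ are dense among extremal vectors, so $\mu\in W'$.

\emph{Step 3: $[\mu,\mu]=0$ if and only if $[\bar\mu,\bar\mu]=0$.} One direction is restriction. For the other, we must show that $\mu(u)\cdot\mu=0$ for all $u$. For $u\in\bar E$, this element of $\mc F_0$ restricts to $\bar\mu(u)\cdot\bar\mu=0$, so it vanishes by Step 1.

For $w=Y(\xi,u,v)$ with $u,v\in\bar E$, put $z=\bar\mu(u)v+\bar\mu(v)u$. By \eqref{eq:F} and \eqref{eq:cartan},
\[\mu(w)\cdot\mu=\pi(\xi\otimes z)\cdot\mu=-\xi\wedge\bar\mu(z).\]
This vanishes, because the Leibniz identity for $\bar\mu$ gives $\bar\mu(z)=0$.

\emph{Step 4: general $S$.} Write $S=\R\xi\oplus\bar S$, with $\bar S\subset\bar E^*$ spanned by $\xi^2,\dots,\xi^d$. An element of $\mc F_0(S)$ is $\mf l$-invariant. So it lies in $\mc F_0(\R\xi)$, and it restricts to an element of $\mc F_0(\bar S)\cap\bar W$.

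Conversely, let $\mu\in\mc F_0(\R\xi)$ have $\bar\mu\in\mc F_0(\bar S)$. For $i,j\ge2$, the element $\Delta^i_j$ annihilates $\bar\mu$, and hence $\mu$ by Step 1. Also $\Delta^1_1\cdot\mu=0$. For $j\ge2$ we have $\Delta^1_j\cdot\mu=\xi\wedge\bar\mu(e_j)=0$, since $e_j$ has degree $-1$ with respect to $\bar S$. Thus a Borel subalgebra of $\mf l$ annihilates $\mu$, and so all of $\mf l$ does.

The conditions $\mu(E)\cdot\zeta=0$ and \eqref{eq:F} are linear and $\mf l$-covariant in the covector $\zeta$. They hold for $\zeta=\xi$, so they hold on $\mf l\cdot\xi=S$. We conclude that restriction is an isomorphism
\[\mc F_0(S)=\mc F_0(S)\cap W\longrightarrow\mc F_0(\bar S)\cap\bar W,\]
which matches the masses on the two sides. For $\bar S=0$ the target is $\bar W$. Applying this $d$ times proves (b).

\emph{Step 5: type IIA.} Applying Step 4 $n-2$ times reduces us to rank $2$ with $S=\R\xi^1\subset T^*$. Here $E$ has a basis $e_1,e_2,\sigma$ of degrees $-1,0,1$. The algebra $\mf n_0$ is spanned by $\Delta^2_2$ and the projection $s$ onto $\R\sigma$, and $\mf n_1=\R\Delta^1_2$.

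Equation \eqref{eq:F} for the pair $(e_2,e_2)$ gives $\mu(e_2)e_2=0$, and the other pairs impose nothing. So
\[\mu(e_2)=\beta s,\qquad\mu(\sigma)=\varphi\Delta^1_2,\qquad\beta,\varphi\in\R.\]
These maps lie in $W$, because $\mu(u)u=0$ for $u\in T$ and for $u=\sigma$. Finally,
\[(\mu(e_2)\cdot\mu)(\sigma)=-\beta\varphi\Delta^1_2,\qquad(\mu(e_2)\cdot\mu)(e_2)=0,\qquad\mu(\sigma)\cdot\mu=\beta\varphi\,\xi^1\wedge s.\]
Hence $[\mu,\mu]=0$ if and only if $\beta\varphi=0$, which proves (c).\qed

\end{document}
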